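# A short construction of SU(2) Higgs fields concentrating on a minimal submanifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badran proved that nondegenerate minimal submanifolds of codimension three are concentration sets of SU(2) Yang–Mills–Higgs fields. We give a short proof. The position of the monopoles and the correction to the field are found together, by applying the inverse function theorem to the uncorrected ansatz. The proof also removes the hypothesis $b_1(M)=0$ on closed manifolds and widens the range of the potential.

## 1. Introduction

Identify $\mathfrak{su}(2)$, with inner product $-\frac12\operatorname{tr}(XY)$, with $\mathbb R^3$, so that $[u,v]=2u\times v$. For an $\mathfrak{su}(2)$-valued function $\Phi$ and one-form $A$ on $(M,g)$, set

$$E_\varepsilon(\Phi,A)=\int_M e_\varepsilon\,d\mathrm{vol}_g,\qquad e_\varepsilon=\frac12\Big(\frac1\varepsilon|d_A\Phi|^2+\varepsilon|F_A|^2+\frac{\lambda}{2\varepsilon^3}(1-|\Phi|^2)^2\Big).$$

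On $\mathbb R^3$ put $r=|y|$, $\sigma=y/r$ and $A_\sigma=-\frac14[\sigma,d\sigma]$. The *radial monopole*

$$(\Phi_\lambda,A_\lambda)=\big(\varphi(r)\sigma,\ (1-K(r))A_\sigma\big)$$

minimises $E_1$ among pairs of this form with $(\varphi,K)$ going from $(0,1)$ to $(1,0)$. A minimiser exists, is a smooth critical point, and has $0\le\varphi,K\le1$ [TFS, JT]. Any minimiser may be used below. Its energy is denoted by $c_\lambda$. For $\lambda=0$ it is the BPS monopole, with $\varphi=\coth 2r-\frac1{2r}$, $K=2r/\sinh 2r$ and $c_0=2\pi$.

Let $M$ be connected and oriented, of dimension $n\ge4$. Let $\Gamma$ be a closed minimal submanifold, possibly disconnected, whose Jacobi operator has trivial kernel. Assume that $\Gamma=\Theta^{-1}(0)$, where $0$ is a regular value of a smooth map $\Theta:M\to\mathbb R^3$. Let $(\nu_a)$ be the orthonormal normal frame in which $d\Theta$ is symmetric positive definite. We treat two cases.

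**(C)** $M$ is closed and $\varepsilon^2\le\lambda\le\lambda_*$.

**(N)** $M$ is complete and noncompact, $\lambda=0$, and the following hold with $R=(1+\operatorname{dist}(\cdot,o)^2)^{1/2}$.

- Balls of a fixed radius have coordinates in which $g$ is uniformly elliptic and bounded in $C^4$.
- $H^2_{\rm dR}(M\setminus K_0)=0$ for some compact $K_0\supset\Gamma$.
- For some $\tau\in(0,1)$ and $\nu>0$ with $\int R^{-2\nu-1}<\infty$, the Hodge Laplacian $\Delta$ on functions and on one-forms has a bounded inverse $C^{0,\tau}_{\nu+2}\to C^{2,\tau}_\nu$. The subscript $\nu$ means that the local Hölder norms are $O(R^{-\nu})$.

**Theorem.** *There is an absolute constant $\lambda_*>0$ with the following property. Assume (C) or (N) and fix $k\ge3$. For all small $\varepsilon$, uniformly in $\lambda$, there are a smooth critical point $(\Phi_\varepsilon,A_\varepsilon)$ of $E_\varepsilon$ and a normal field $h_\varepsilon$ with $\|h_\varepsilon\|_{C^k}\le C\varepsilon^{1/2}$ such that, for $f_q(y)=\exp_q(h_\varepsilon(q)+\varepsilon y^a\nu_a(q))$,*

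$$\sup_{q\in\Gamma}\|f_q^*(\Phi_\varepsilon,A_\varepsilon)-(\Phi_\lambda,A_\lambda)\|_{C^k(B_r)}=O(\varepsilon^{1/2})\quad\text{for each fixed }r,$$

$$\Big|\int_M\phi\,e_\varepsilon\,d\mathrm{vol}_g-c_\lambda\int_\Gamma\phi\Big|\le C\varepsilon^{1/2}\|\phi\|_{C^1(M)}\quad\text{for all }\phi .$$

*In particular $E_\varepsilon(\Phi_\varepsilon,A_\varepsilon)-c_\lambda\operatorname{Vol}(\Gamma)\to0$. In case (N), $|\Phi_\varepsilon|\to1$ at infinity.*

**Previous results.** Parise, Pigati and Stern [PPS] proved that these energies Γ-converge to codimension-three area, and asked for a correspondence between critical points. Badran [B, Theorems 1 and 2] proved the convergence statements above for (N). He proved them for (C) when $b_1(M)=0$ and $\delta_\varepsilon:=2\varepsilon^3/\lambda$ satisfies $C_*\varepsilon^3\le\delta_\varepsilon\le\varepsilon^{1+2\tau'}$ with $\tau'>0$. His is the only earlier proof I know. For analogues in lower codimension see [PR, BdP, DP].

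**What is new.** The main contribution is the proof. The argument in [B] corrects and matches the ansatz, inverts the linearisation in dyadic Hölder norms, and derives a reduced equation using spectral multipliers. We need none of these steps.

We let the displacement and the phase act on the *metric* of $M\times\mathbb R$, and measure them in unscaled units. The energy then has uniformly bounded derivatives and, after gauge fixing, a uniformly invertible Hessian. Hence any ansatz with error $o(1)$ is good enough.

The theorem contains both theorems of [B]. It also removes the hypothesis $b_1(M)=0$, a question left open there, and allows $\delta_\varepsilon$ up to $2\varepsilon$. The construction in [B] does give a finer rate for $h_\varepsilon$, which is not part of its theorems.

**Credit and quoted results.** Several devices appear in [B]: the shift diffeomorphism, fibre moments, logarithmic localisation of the Hessian, a projected gauge condition tested against itself, and extremising over constant phases. The last is a variational Lyapunov–Schmidt reduction [AM]. Our norms are conormal Sobolev norms, as in [MR]. No result of [B] is used. Besides the existence of the radial monopole and textbook analysis, we quote one classical fact ([T], [AH, Ch. 3], [S, §3]).

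**(ND)** *At the charge-one BPS monopole, the $L^2$ solutions of the linearised Bogomolny equation in Coulomb gauge form a real vector space of dimension four.*

**Conventions.** As usual, we regard a pair as a $t$-invariant connection $\mathbb A=A+\Phi\,dt$ on $M\times\mathbb R$, and put

$$\mathbb F(\mathbb A)=\big(F_{\mathbb A},\ \sqrt{\lambda/2}\,(1-|\Phi|^2)\big).$$

All fields are $t$-invariant, and integrals are over $\{t=0\}$. For the background connection in use, $\nabla$ and $D$ are the covariant and exterior covariant derivatives. They include $\nabla_tv=[\Phi,v]$. We write $v_t=v(\partial_t)$, and $v^\parallel,v^\perp$ for the parts of $v$ parallel and orthogonal to $\sigma$. The Weitzenböck formula for one-forms reads

$$\|Dv\|^2+\|D^*v\|^2=\|\nabla v\|^2+\langle F,[v\wedge v]\rangle+\langle \mathrm{Ric}\,v,v\rangle.\tag{1}$$

## 2. The model

Here the background is $\mathbb A_\lambda=A_\lambda+\Phi_\lambda dt$ on $\mathbb R^3\times\mathbb R$, with curvature $F_\lambda$ and $\mathbb F_\lambda=\mathbb F(\mathbb A_\lambda)$. Put $y^0=t$ and $\rho=(1+r^2)^{1/2}$. Greek indices run from $0$ to $3$, and $a$ runs from $1$ to $3$.

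**Lemma 1.** *For $0\le\lambda\le1$, the connections $\mathbb A_\lambda$ are bounded in $C^\infty_{\rm loc}$, and they converge to $\mathbb A_0$ as $\lambda\to0$. Uniformly in $\lambda$, for $r\ge1$ and each $j\ge0$,*

$$|K^{(j)}|\lesssim e^{-r},\qquad 1-\varphi\lesssim r^{-1},\qquad |\varphi^{(j+1)}|+\sqrt\lambda\,(1-\varphi)\lesssim r^{-2}.$$

*In particular $|\nabla^j\mathbb F_\lambda|\lesssim\rho^{-2}$.*

*Proof.* The radial energy equals

$$2\pi+2\pi\int_0^\infty\Big[\Big(r\varphi'-\frac{1-K^2}{2r}\Big)^2+\frac12(K'+2K\varphi)^2+\frac\lambda2r^2(1-\varphi^2)^2\Big]dr .$$

Testing with the BPS profile, cut off to $\varphi=1$ at a large radius, shows that $c_\lambda$ is bounded and tends to $2\pi$ as $\lambda\to0$. By Cauchy–Schwarz, $1-\varphi\lesssim r^{-1/2}$. The pairs are bounded in $H^1_{\rm loc}$ and $d^*A_\lambda=0$. The equations are subcritical in dimension three, so the pairs are bounded in $C^\infty_{\rm loc}$.

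For any limit as $\lambda\to0$, the first two squares vanish. Thus $u=\varphi+\frac1{2r}$ and $v=\frac K{2r}$ satisfy $u'=-2v^2$ and $v'=-2uv$. It follows that $u^2-v^2=1$ and $u=\coth2r$, so the limit is $\mathbb A_0$.

The profile equations are

$$K''=\Big(4\varphi^2-\frac{1-K^2}{r^2}\Big)K,\qquad r^2\varphi'=\int_0^r2K^2\varphi-\int_0^r\lambda s^2(1-\varphi^2)\varphi\,ds .$$

Beyond a fixed radius $K''\ge K$, so $K\lesssim e^{-r}$. Hence $r^2\varphi'$ has a limit in $[-\infty,\infty)$. The limit cannot be negative, because $\varphi\le1=\varphi(\infty)$. So both integrals are uniformly bounded, $|\varphi'|\lesssim r^{-2}$ and $1-\varphi\lesssim r^{-1}$. For large $r$,

$$\lambda(1-\varphi(r))^2=2\lambda\int_r^\infty(1-\varphi)\varphi'\lesssim r^{-4}\int_r^\infty\lambda s^2(1-\varphi)\,ds\lesssim r^{-4}.$$

Differentiating the equations gives the remaining bounds. ∎

Let $Z_\mu=\iota_{\partial_\mu}F_\lambda$, so that $Z_0=-D\Phi_\lambda$. Stationarity under dilations gives $\sum_a\|Z_a\|^2=\int|d_A\Phi|^2+2|F_A|^2=3c_\lambda$. By rotational symmetry,

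$$\langle Z_\mu,Z_\nu\rangle=0\quad(\mu\ne\nu),\qquad\|Z_a\|^2=c_\lambda .\tag{2}$$

The field equations say that

$$D^*Z_a=0,\qquad D^*(Z_0-\beta)=0,\qquad \beta:=r^{-2}\Big(\int_0^r\lambda s^2(1-\varphi^2)\varphi\,ds\Big)\sigma\,dr.\tag{3}$$

The proof of Lemma 1 gives $|\beta|\lesssim\min(\lambda,r^{-2})$. Hence $\|\beta\|\to0$ as $\lambda\to0$.

Fix a radial bump function $\vartheta\ge0$ supported in $B_1$. Define $P:L^2\to\mathbb R^4$ by $P^\mu v=\langle v,\vartheta Z_\mu\rangle/\langle Z_\mu,\vartheta Z_\mu\rangle$. Then $P^\mu Z_\nu=\delta^\mu_\nu$, and $\|P\|$ is bounded for small $\lambda$. The gauge-fixed Hessian of the model is

$$Q_\lambda(v)=\|Dv\|^2+\|D^*v\|^2+\langle F_\lambda,[v\wedge v]\rangle+\lambda\int\big(2\langle\Phi_\lambda,v_t\rangle^2-(1-\varphi^2)|v_t|^2\big).$$

**Lemma 2.** *For small $\lambda$ and all compactly supported $v$, we have $Q_\lambda(v)+|Pv|^2\ge c(\|\nabla v\|^2+\lambda\|v_t\|^2)$, with $c>0$ absolute.*

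*Proof.* The Kato and Hardy inequalities, together with $|\nabla_tv|=2\varphi|v^\perp|$, give

$$\|v/\rho\|+\|v^\perp\|\lesssim\|\nabla v\|.\tag{4}$$

First let $\lambda=0$, and complete under $\|\nabla v\|$. Pointwise, $|\langle F_0,[v\wedge v]\rangle|\lesssim\rho^{-2}|v^\perp|^2+e^{-r}|v|^2$. By (1) and (4), $Q_0+|P\cdot|^2$ is therefore a compact perturbation of $\|\nabla v\|^2$. Orient $\mathbb R^4$ so that $F_0$ is self-dual. Integrating $d\langle v\wedge Dv\rangle$ gives

$$Q_0(v)=2\|(Dv)^-\|^2+\|D^*v\|^2 .$$

It remains to show that $v=0$ whenever $Q_0(v)=0$ and $Pv=0$.

Let $b$ be $\langle v,\sigma\rangle$, cut off near the origin. Since $D\sigma$ decays exponentially, $f=((db)^-,d^*b)$ lies in $L^1\cap L^2$. Ellipticity gives $|\hat b(\xi)|\lesssim|\hat f(\xi)|/|\xi|$, and the right side is in $L^2(\mathbb R^3)$. So $v\in L^2$. By (ND), $v$ is a combination of the $Z_\mu$, and $Pv=0$ forces $v=0$.

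Now let $\lambda\to0$. By Lemma 1, both $u=\mathbb A_\lambda-\mathbb A_0$ and $u=F_\lambda-F_0$ satisfy $\sup(|u^\parallel|+\rho^2|u^\perp|)\to0$. Parallel parts commute with each other. So by (4), the quantities $\|\nabla v\|^2$, $\langle F,[v\wedge v]\rangle$ and $|Pv|^2$ change by $o(1)\|\nabla v\|^2$. Finally, the potential term is at least $\lambda\|v_t\|^2-C\lambda(\|v^\perp\|^2+\|v/\rho\|^2)$. ∎

## 3. The functional

In Sections 3–6, $M$ is closed and $b_1(M)=0$. Constants are independent of $\varepsilon$, $\lambda$ and the parameter $\alpha$ below. The symbol $o(1)$ refers to $\varepsilon\to0$.

**Coordinates.** Use Fermi coordinates $(q,z)\mapsto\exp_q(z^a\nu_a)$, and put $z^0=\varepsilon t$ and $y^\mu=z^\mu/\varepsilon$. Since $\Theta\cdot z>0$ for small $z\neq0$, we may interpolate and assume $\Theta=z$ near $\Gamma$. Put $\sigma=\Theta/|\Theta|$. It is parallel for $A_\sigma=-\frac14[\sigma,d\sigma]$.

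Fix a small $\delta>0$ and call $\{|z|\le9\delta\}$ the *tube*. Let $\bar g$ interpolate between $g_\Gamma+dz^2$ on the tube and $g$ outside $\{|z|\le10\delta\}$. From now on, norms, adjoints and Levi-Civita derivatives on $M\times\mathbb R$ refer to

$$G=\varepsilon^{-2}\bar g+dt^2,\qquad d\mu=\varepsilon^{-3}d\mathrm{vol}_{\bar g}.$$

On the tube, $G=\varepsilon^{-2}g_\Gamma+\sum(dy^\mu)^2$ and $d\mu=dq\,dy$. Objects on $\Gamma$ are measured with $g_\Gamma$. We write $\partial_i$ for a local $g_\Gamma$-orthonormal frame, so that $e_i=\varepsilon\partial_i$ is $G$-orthonormal.

**The ansatz.** Let $\chi(z)$ be a radial cutoff equal to $1$ for $|z|\le\delta$ and $0$ for $|z|\ge2\delta$. Let $\chi_l$ be its part around the component $\Gamma_l$. For real parameters $\alpha=(\alpha_l)$, set

$$\mathbb A_*=A_\sigma+\sigma\,dt-\chi(2z)\big(K(|y|)A_\sigma+(1-\varphi(|y|))\sigma\,dt\big)+\sigma\sum_l\alpha_l\,d\chi_l .$$

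This is the background connection from now on, with associated fields $\Phi_*$, $F_*$ and $\mathbb F_*$. It equals $\mathbb A_\lambda(y)$ on the support of $\chi_\circ:=\chi(4z)$. On $M_\delta:=M\setminus\{|z|<\delta\}$ it is independent of $\varepsilon$, and $\Phi_*=\sigma$ is parallel.

**Displacement and phase.** For small $h=(h^0,\vec h):\Gamma\to\mathbb R^4$, define a diffeomorphism of $M\times\mathbb R$ by

$$T_h(q,z^\mu)=(q,\ z^\mu+\chi(z)h^\mu(q)).$$

It commutes with translations in $t$. By a change of variables,

$$E(h,\mathbb A):=E_\varepsilon\big((T_h^{-1})^*\mathbb A\big)=\tfrac12\langle m(h)\mathbb F(\mathbb A),\mathbb F(\mathbb A)\rangle .\tag{5}$$

Here the symmetric endomorphism $m(h)$ of $\Lambda^2\oplus\mathbb R$ expresses the inner product times the volume form of $g_h=T_h^*(g+(dz^0)^2)$ in terms of those of $\bar g+(dz^0)^2$. It is a smooth, *$\varepsilon$-independent* function of the point and of the jet $jh=(h,dh)(q)$. It depends on $h$ only where $|z|\le2\delta$, and $m(0)=\mathrm{Id}$ along $\Gamma$.

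Let $m^\circ(h)$ be the value of $m(h)$ at $z=0$, extended constantly along the fibres. A dot denotes the derivative in $h$ at $0$. Let $\mathfrak a(\vec h)$ be the area element of the normal graph of $\vec h$.

**Lemma 3.** *At each $q\in\Gamma$,*

$$\tfrac12\int_{\mathbb R^3}\langle m^\circ(h)\mathbb F_\lambda,\mathbb F_\lambda\rangle\,dy=c_\lambda\,\mathfrak a(\vec h)+\tfrac12\|Z_0\|^2|dh^0|^2+O(|jh|^3).\tag{6}$$

*There are smooth matrices $C_i(q)$ such that, for every two-form $\omega$ and scalar $\psi$, pointwise,*

$$\langle\dot m^\circ[h]\,\mathbb F_\lambda,(\omega,\psi)\rangle=-\sum_i\big\langle(\partial_ih+C_i\vec h)^\mu Z_\mu,\ \iota_{e_i}\omega\big\rangle .\tag{7}$$

*Proof.* In Fermi coordinates, $g^{ab}=\delta^{ab}+O(|z|^2)$ and $g^{ia}=O(|z|)$. The inverse of $g_h$ at $z=0$ is found by evaluating at $z=h$ and replacing $dz^\mu$ by $dz^\mu-dh^\mu$. Hence

$$g_h^{\mu\nu}=\delta^{\mu\nu}+S^{\mu\nu},\qquad g_h^{i\mu}=-(\partial_ih+C_i\vec h)^\mu+O(|jh|^2),$$

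where $S=O(|jh|^2)$ and $S^{00}=|dh^0|^2+O(|jh|^3)$.

By the Schur complement formula, the volume density is $\det(1+S)^{-1/2}$ times the area element of the graph of $h$ in $M\times\mathbb R$. That area element is $\mathfrak a(\vec h)+\frac12|dh^0|^2+O(|jh|^3)$. It has no linear term, because $\Gamma$ is minimal. Since $F_\lambda$ has only $dy^\mu\wedge dy^\nu$ components, (7) follows.

Up to third order, the left side of (6) is the area element times $c_\lambda+\frac12S^{\mu\nu}(\langle Z_\mu,Z_\nu\rangle-c_\lambda\delta_{\mu\nu})$. Now use (2). ∎

For a one-form $V$ on the tube, let $V_N$ be its part along the $dy^\mu$, and let $PV(q)=P(V_N(q,\cdot))$. Let $\Pi$ be the $L^2$-orthogonal projection onto the complement of $\mathbb R\Phi_*$. For $x=(h,V)$, define

$$I_\alpha(x)=E(h,\mathbb A_*+V)+\tfrac12\|\Pi D^*V\|^2+\tfrac12\int_\Gamma\big(|PV|^2+\varepsilon^2|dPV|^2\big)+\tfrac12\sum_l\Big(\int_{\Gamma_l}h^0\Big)^2 .$$

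We will find a critical point of $I_\alpha$, and then show that it is critical for the energy alone.

The gauge transformation $\exp(2\pi\chi_l\sigma)$ is the identity near $\Gamma$, and it increases $\alpha_l$ by $2\pi$. The functional and the norms below are covariant under it. So estimates need only be checked for bounded $\alpha$.

## 4. Norms, error and nonlinear terms

Extend $\rho=(1+|y|^2)^{1/2}$ outside the tube so that $\varepsilon\rho$ is uniformly smooth and comparable to $1$ there. Then

$$\|\rho^{-2}\|\lesssim1,\qquad\|\varepsilon/\rho\|\lesssim\varepsilon^{1/2}.$$

Let $\mathcal H$ be the space of $H^1$ pairs $x=(h,V)$, with norm

$$\|x\|_0^2=\|h\|_{H^1(\Gamma)}^2+\|JV\|^2,\qquad JV=(\nabla V,\ V/\rho,\ \sqrt\lambda\,V_t).$$

The Kato inequality and the Hardy inequality on the fibres give, for any field $u$,

$$\|u/\rho\|\lesssim\|\nabla u\|+\varepsilon\|u\|_{L^2(M_\delta)}.\tag{8}$$

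**Derivatives.** Fix finitely many vector fields $Y$ on $M$, of three types:

1. $\chi(z/4)Y_\Gamma$, where the $Y_\Gamma$ are fixed fields spanning $T\Gamma$;
2. $\chi(z/4)\,\partial/\partial y^a$;
3. fixed fields that vanish for $|z|\le2\delta$ and span $TM$ outside $\{|z|<3\delta\}$.

They act on fields by $\nabla_Y$. Type 1 acts on $h$ by $Y_\Gamma$, and the other types act on $h$ by zero. On functionals, put $(Yf)(x)=-f(Yx)$. Fix $s=2n+k+4$, and let $Y^I$ denote words in these fields. Define spaces $\mathcal H_s$ and $\mathcal H_s^*$ by the norms

$$\|x\|_s=\sum_{|I|\le s}\|Y^Ix\|_0,\qquad\|f\|_s^*=\sum_{|I|\le s}\|Y^If\|_{\mathcal H^*}.$$

Write $u\in\mathcal O(w)$ if $|Y^Iu|\le C_Iw$ for all $I$. In schematic products, $\mathbf a$ denotes any coefficient in $\mathcal O(1)$. By Lemma 1,

$$\Phi_*\in\mathcal O(1),\qquad1-|\Phi_*|^2\in\mathcal O(1/\rho),\qquad\mathbb F_*\in\mathcal O(\rho^{-2}).$$

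Each $Y$ is uniformly smooth for $\bar g$, so $\nabla Y\in\mathcal O(1)$ and $\iota_Y\mathrm{Riem}\in\mathcal O(\varepsilon)\subset\mathcal O(1/\rho)$.

We also have $\iota_YF_*\in\mathcal O(1/\rho)$. Indeed, it vanishes for type 1. Fields of type 2 have bounded length. Fields of type 3 have length $O(1/\varepsilon)$ and live where $F_*\in\mathcal O(\varepsilon^2)$. Commuting derivatives therefore gives

$$J(YV)=Y(JV)+\mathbf a\,JV,\qquad j(Yh)=Y(jh)+\mathbf a\,jh,\tag{9}$$

where the second identity holds on $\{|z|\le2\delta\}$.

**Products.** Cover $\{|z|\le3\delta\}$, with bounded overlap, by *cells* $\Gamma\times B_1(y_0)$. Take $M\setminus\{|z|<3\delta\}$ as one more cell. Write $\operatorname{av}_C$ for the average over a cell $C$, and set

$$[u]_C^2=\sum_{|I|\le s}\operatorname{av}_C|Y^Iu|^2,\qquad\|u\|_{\mathcal M}=\sup_C[u]_C,\qquad\|u\|_W^2=\sum_C\mu(C)[u]_C^2 .$$

Thus $\|u\|_W$ is equivalent to $\sum_{|I|\le s}\|Y^Iu\|$. Sobolev embedding on a cell gives $\sup_C|Y^Iu|\lesssim[u]_C$ for $|I|\le s-n$. Since $s\ge2n$, this implies $[uv]_C\lesssim[u]_C[v]_C$. So $\mathcal M$ is an algebra and $W$ is a module over it, with uniform constants.

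Next,

$$\operatorname{av}_C|u|^2\lesssim\|\nabla u\|^2+\|u/\rho\|^2.\tag{10}$$

For cells in the tube, apply $\dot H^1(\mathbb R^3)\subset L^6$ to $\chi(z/4)|u|$ on each fibre. For the last cell, use $\mu(C)\approx\varepsilon^{-3}$. From (9) and (10),

$$\|V\|_{\mathcal M}+\|JV\|_W\lesssim\|x\|_s .\tag{11}$$

Dually, for $f,f'\in W$, we have the following bounds for functionals of $x'=(h',V')$:

$$\|\langle f,JV'\rangle\|_s^*\lesssim\|f\|_W,\qquad\|\langle ff',V'\rangle\|_s^*+\|\langle ff',jh'\rangle\|^*_s\lesssim\|f\|_W\|f'\|_W .\tag{12}$$

In the last term, $ff'$ must be supported in $\{|z|\le2\delta\}$. To prove (12), move the $Y$'s off $x'$ by (9) and integration by parts. For the second estimate, bound the cell averages of $|V'|^2$ and $|jh'|^2$ by $C\|x'\|_0^2$. What remains is $\sum_C\mu(C)[f]_C[f']_C\le\|f\|_W\|f'\|_W$.

The formula for a double cross product gives

$$[v,v']=\langle v,\Phi_*\rangle\nabla_tv'+\big[(1-|\Phi_*|^2)v-\tfrac14[\Phi_*,\nabla_tv],\ v'\big].\tag{13}$$

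So in every bracket one factor can be taken from $JV$, and

$$\mathbb F(V):=\mathbb F(\mathbb A_*+V)=\mathbb F_*+\mathbf a\,JV+\mathbf a\,V\,JV .\tag{14}$$

By (11), this is a polynomial map $\mathcal H_s\to W$ with uniformly bounded coefficients.

**Lemma 4.** *Write $dI_\alpha(x)=dI_\alpha(0)+Lx+N(x)$, where $L$ is the Hessian at $0$. Then $\|dI_\alpha(0)\|_s^*\lesssim\varepsilon^{1/2}$. On a ball of fixed radius, $N:\mathcal H_s\to\mathcal H_s^*$ is smooth and $\|dN(x)\|\lesssim\|x\|_s$.*

*Proof.* The three penalty terms in $I_\alpha$ are quadratic, so they affect only $L$. The derivative of (5) is

$$\langle m(h)\mathbb F(V),\mathbb F'(V)V'\rangle+\tfrac12\langle(m'(h)\,jh')\,\mathbb F(V),\mathbb F(V)\rangle .$$

By the composition theorem in $H^s(\Gamma)$, the maps $h\mapsto m(h),m'(h)\in\mathcal M$ are smooth, with uniformly bounded derivatives. By (11), (12) and (14), the displayed functional is a smooth map into $\mathcal H_s^*$ with uniformly bounded second derivative. This proves the claim about $N$.

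The model is critical on each fibre, so $\langle\mathbb F_*,\mathbb F'(0)(\chi_\circ V')\rangle=0$. Also $\langle\chi_\circ\dot m^\circ[h']\mathbb F_*,\mathbb F_*\rangle=0$ by (7). Hence

$$dI_\alpha(0)[x']=\langle(m(0)-\chi_\circ)\mathbb F_*,\mathbb F'(0)V'\rangle-\langle F_*,d\chi_\circ\wedge V'\rangle+\tfrac12\langle(\dot m-\chi_\circ\dot m^\circ)[h']\,\mathbb F_*,\mathbb F_*\rangle .$$

A fixed smooth coefficient that vanishes on $\Gamma$ lies in $\mathcal O(\varepsilon\rho)$, and $d\chi_\circ\in\mathcal O(\varepsilon)$. So (12) applies with $f\in\mathcal O(\varepsilon/\rho)$ and $f'=\mathbb F_*$. ∎

## 5. The Hessian

**Proposition 5.** *For small $\varepsilon$, $L:\mathcal H_s\to\mathcal H_s^*$ is an isomorphism with uniformly bounded inverse.*

*Proof.* Let $B(x,x')=(Lx)(x')$, with blocks $B_{hh}$, $B_{hV}$ and $B_{VV}$. The sign $\simeq$ means equality up to a form of norm $o(1)$ on $\mathcal H$.

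**Step 0: localisation.** We have $\|\Pi D^*V\|^2=\|D^*V\|^2-\langle V,D\Phi_*\rangle^2/\|\Phi_*\|^2$. Since $\|\Phi_*\|\approx\varepsilon^{-3/2}$, the functional $\langle V,D\Phi_*\rangle/\|\Phi_*\|$ has norm $O(\varepsilon)$ in $\mathcal H_s^*$ by (12). So $\Pi$ may be dropped in Steps 1–3.

Choose cutoffs with $\eta^2+\zeta^2=1$, where $\eta=1$ for $|y|\le\varepsilon^{-1/4}$ and $\eta=0$ for $|y|\ge\varepsilon^{-1/2}$. Interpolating logarithmically, we arrange that $|d\eta|+|d\zeta|\lesssim(\rho|\log\varepsilon|)^{-1}$. Put $u=\eta V$ and $v=\zeta V$. Then

$$B_{VV}(V,V)\simeq B_{VV}(u,u)+B_{VV}(v,v),\qquad\|JV\|^2\simeq\|Ju\|^2+\|Jv\|^2 .$$

In the other two blocks, we may freeze $m$ at $z=0$ as in Lemma 4. We may also ignore the region $|y|\ge\varepsilon^{-1/4}$, where $\rho^{-2}$ has $L^2$ norm $o(1)$ on each fibre.

Put $\xi_i=\varepsilon\partial_iu_N$ and $u_i=u(e_i)$, and let $D_N$ be the derivative along a fibre. The fibre part of $\iota_{e_i}Du$ is $\xi_i-D_Nu_i$. With $\mathcal J$ the second variation of area, Lemma 3 gives

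$$B_{hh}(h,h)\simeq c_\lambda\mathcal J(\vec h,\vec h)+\|Z_0\|^2\int_\Gamma|dh^0|^2+\sum_l\Big(\int_{\Gamma_l}h^0\Big)^2,\tag{15}$$

$$B_{hV}(h,V)\simeq-\sum_i\big\langle(\partial_ih+C_i\vec h)^\mu Z_\mu,\ \xi_i-D_Nu_i\big\rangle .\tag{16}$$

**Step 1: the outer part.** On the support of $v$, the function $K$ is exponentially small, so we may set $K=0$. Then $\sigma$ is parallel, and $F_*$ pairs only with $[v^\perp\wedge v^\perp]$. Moreover $|F_*|+1-|\Phi_*|=o(1)$ and $|v^\perp|\le|\nabla v^\perp|$. Applying (1) to $v^\perp$ gives

$$B_{VV}(v,v)\ge c\big(\|Jv^\perp\|^2+\|Dv^\parallel\|^2+\|D^*v^\parallel\|^2+\lambda\|v_t^\parallel\|^2\big)-o(1)\|Jv\|^2 .$$

Write $v^\parallel=(b+\psi\,dt)\sigma$. In unscaled $\bar g$-norms, the three parallel terms equal

$$\varepsilon\int|(d+d^*)b|^2+\varepsilon^{-1}\int\big(|d\psi|^2+\lambda\varepsilon^{-2}\psi^2\big).$$

Since $b_1(M)=0$ and $\lambda\ge\varepsilon^2$, this is at least a constant times

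$$\varepsilon\|b\|_{H^1}^2+\varepsilon^{-1}\|\psi\|_{H^1}^2,\tag{17}$$

which controls $\|Jv^\parallel\|^2$ by (8). Thus $B_{VV}(v,v)\ge c\|Jv\|^2$.

**Step 2: the inner part.** On the support of $u$, the background is the product model, $m(0)=\mathrm{Id}+o(1)$, and $|\mathrm{Ric}|\lesssim\varepsilon^2=o(\rho^{-2})$. By (1), with fibre norms inside the integral and $u_T=u-u_N$,

$$B_{VV}(u,u)\simeq\int_\Gamma\Big[Q_\lambda(u_N)+|Pu|^2+\sum_i\big(\|\xi_i\|^2+|P\xi_i|^2+\|D_Nu_i\|^2+\|\nabla_{e_i}u_T\|^2\big)\Big].$$

Add (15) and twice (16), and use (2) and (3). Up to a total error $O(\|\vec h\|_{L^2}\|x\|_0)$, the terms containing $\xi_i$, $\partial_ih$ or $D_Nu_i$ combine into

$$\|\xi_i-\partial_ih^\mu Z_\mu\|^2+|P\xi_i|^2+\|D_Nu_i\|^2+2\,\partial_ih^0\langle\beta,D_Nu_i\rangle .$$

Now $\partial_ih=P\xi_i-P(\xi_i-\partial_ih^\mu Z_\mu)$. So the first three terms control $\|\xi_i\|^2+|\partial_ih|^2+\|D_Nu_i\|^2$, with an absolute constant. They absorb the fourth term if $\lambda_*$ is below an absolute constant.

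Combining this with Lemma 2, the Hardy inequality on the fibres, the Poincaré inequality for $h^0$ and Step 1, we obtain

$$B(x,x)\ge c\|x\|_0^2-C\|\vec h\|_{L^2}^2 .\tag{18}$$

**Step 3: nondegeneracy.** Suppose that $\|x\|_0=1$ and $\|Lx\|_{\mathcal H^*}\to0$ along a sequence $\varepsilon\to0$. By (18) and Rellich's theorem, a subsequence of $\vec h$ has a nonzero weak limit in $H^1$.

Fix a smooth $h'=(0,\vec h')$. We claim that $B_{hV}(h',V)\to0$. In (16), the terms $D_Nu_i$ drop out by (3). For any fixed $r$, the region $|y|>r$ contributes $O(r^{-1/2})$. On $|y|\le r$, integrating $\xi_i=\varepsilon\partial_iu_N$ by parts over $\Gamma$ gives $O_r(\varepsilon)$. This proves the claim.

By (15), the limit of $\vec h$ is a Jacobi field, a contradiction. So $L:\mathcal H\to\mathcal H^*$ is uniformly bounded below. Being symmetric, it has a uniformly bounded inverse.

**Step 4: derivatives.** Put $(YB)(x,x')=-B(Yx,x')-B(x,Yx')$. The local part of $B$ has the form

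$$\langle\mathbf a\,\Lambda x,\Lambda x'\rangle,\qquad\Lambda x=(JV,\rho^{-2}jh),$$

where the coefficients of $jh$ and $jh'$ are supported in $\{|z|\le2\delta\}$. By (9) and integration by parts, $Y$ preserves this class of forms.

The rank-one terms of $B$ are squares of functionals bounded in $\mathcal H_s^*$. The map $P$ commutes with fields of type 1 and annihilates those of type 3. Composing it with a field of type 2 merely differentiates its kernel. Hence the forms $Y^IB$, $|I|\le s$, are uniformly bounded on $\mathcal H$. In particular $L:\mathcal H_s\to\mathcal H^*_s$ is bounded.

If $Lx=f$ and $Yf\in\mathcal H^*$, difference quotients along the flow of $Y$ show that $Yx\in\mathcal H$ and

$$L(Yx)=Yf-(YB)(x,\cdot).$$

Induction and Step 3 give $\|x\|_s\lesssim\|f\|^*_s$. ∎

## 6. Proof of the theorem for closed $M$ with $b_1(M)=0$

By Lemma 4 and Proposition 5, the map $x\mapsto-L^{-1}(dI_\alpha(0)+N(x))$ is a contraction on a ball of fixed small radius in $\mathcal H_s$. So $I_\alpha$ has a unique critical point $x(\alpha)$ in that ball, and

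$$\|x(\alpha)\|_s\lesssim\varepsilon^{1/2}.$$

By the implicit function theorem and uniqueness, $\alpha\mapsto I_\alpha(x(\alpha))$ is $C^1$ and periodic. Choose $\alpha$ where it is minimal. At $x=(h,V)=x(\alpha)$, the functional is then stationary in $h$, $V$ and $\alpha$. By Sobolev embedding, $h$ and $V$ are of class $C^{k+4}$.

### Removing the penalties

Let $\mathbb A=\mathbb A_*+V$, and let $\mathcal R$ be the derivative of $E(h,\cdot)$ at $\mathbb A$. We show that $\mathcal R=0$. Put $w=\Pi D^*V$ and $p=(1+\varepsilon^2\Delta_\Gamma)PV$. Stationarity in $V$ says

$$\mathcal R(V')=-\langle Dw,V'\rangle-\int_\Gamma p\cdot PV'.\tag{19}$$

We first claim that

$$\|w/\rho\|\lesssim\|Dw\|,\qquad\|[V,w]\|\lesssim\varepsilon^{1/2}\|Dw\|.\tag{20}$$

Let $\bar w$ be the mean of $\langle w,\sigma\rangle$ over the connected set $M_\delta$. On that set $\sigma$ is parallel and $|w^\perp|\le|Dw|$. The Poincaré inequality there, with (8), gives $\|(w-\bar w\Phi_*)/\rho\|\lesssim\|Dw\|+|\bar w|$. Since $w\perp\Phi_*$,

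$$\varepsilon^{-3/2}|\bar w|\lesssim\|w-\bar w\Phi_*\|\lesssim\varepsilon^{-1}(\|Dw\|+|\bar w|).$$

Thus $|\bar w|\lesssim\varepsilon^{1/2}\|Dw\|$, which gives the first bound. The second follows from (13) and (11), applying (10) to $w$ on each cell.

*Gauge invariance* gives $\mathcal R(Dw+[V,w])=0$. By (19) and (20),

$$\|Dw\|\le(\|P\|+o(1))\,\|p\|_{L^2(\Gamma)}.\tag{21}$$

*Stationarity in $h$ and $\alpha$* gives an inequality in the other direction. We claim that for each smooth $h':\Gamma\to\mathbb R^4$ with $\|h'\|_{L^2}\le1$, there is a field $\Xi$ supported in the tube with

$$\|\Xi-\chi_\circ h'^\mu Z_\mu\|=o(1),\qquad|\mathcal R(\Xi)|\le o(1)\|Dw\|,\tag{22}$$

uniformly in $h'$. By linearity there are two cases.

- Suppose that $h'^0$ has mean zero on each $\Gamma_l$. Then $\partial_hE[\varepsilon h']=0$. By the definition (5), this derivative is $-\mathcal R(\mathcal L_X\mathbb A)$, where
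$$X=(dT_h)^{-1}(\chi h'^\mu\partial_{y^\mu})=\chi h'^\mu\partial_{y^\mu}+O(|h||h'|).$$
Since $\mathcal L_X\mathbb A=\iota_XF_{\mathbb A}+d_{\mathbb A}(\mathbb A(X))$, the field $\Xi=\iota_XF_{\mathbb A}$ satisfies $\mathcal R(\Xi)=0$. By (14) and Sobolev embedding on the cells, $F_{\mathbb A}-F_*$ is $O(\varepsilon^{1/2})$ in $L^2$ of every fibre of $\{|z|\le2\delta\}$. This gives (22).

- Suppose that $h'=(1_{\Gamma_l},0)$. Take
$$\Xi=\sigma\,d\chi_l-d_{\mathbb A}(\chi_l\Phi_*)=-\chi_l(D\Phi_*+[V,\Phi_*]).$$
The first estimate in (22) is clear. Gauge invariance and $\partial_{\alpha_l}I_\alpha=0$ give $\mathcal R(\Xi)=-\langle[\sigma\,d\chi_l,w],V\rangle$. This is $O(\|Dw\|\,\|V/\rho\|)$.

By (3), integration by parts on the fibres, and (20),

$$\langle Dw,\chi_\circ h'^\mu Z_\mu\rangle=\langle Dw,\chi_\circ h'^0\beta\rangle+O(\varepsilon^{1/2})\|Dw\| .$$

Also $P(\chi_\circ h'^\mu Z_\mu)=h'$. Insert $\Xi$ into (19) and take the supremum over $h'$ to get

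$$\|p\|_{L^2(\Gamma)}\le(\|\beta\|+o(1))\,\|Dw\|.\tag{23}$$

Choose the absolute constant $\lambda_*$ so that also $\|P\|\,\|\beta\|\le\frac12$. Then (21) and (23) force $p=0$ and $Dw=0$. Hence $\mathcal R=0$.

### Conclusion

The connection $A_\varepsilon+\Phi_\varepsilon dt=(T_h^{-1})^*\mathbb A$ is critical for $E_\varepsilon$. Put $h_\varepsilon=h^a\nu_a$. Near $\Gamma$, the map $T_h$ translates each fibre. So the pullback of the solution by $f_q$ is $\mathbb A_\lambda+V_N(q,\cdot)$ for $|y|\le\delta/(2\varepsilon)$, and (11) gives the profile estimate.

By (5) and (14), the pulled-back energy measure differs from $\frac12\chi_\circ|\mathbb F_\lambda(y)|^2dq\,dy$ by total mass $O(\varepsilon^{1/2})$. Since $|\mathbb F_\lambda|\lesssim\rho^{-2}$ and $|h|\lesssim\varepsilon^{1/2}$, the energy estimate follows.

Finally, the solution is smooth in local Coulomb gauges, and these gauges define a smooth structure on the bundle. Replace our trivialisation by a $C^{k+1}$-close one that is smooth for this structure. The pair becomes smooth and the estimates persist. ∎

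## 7. The noncompact case

Assume (N). The analysis near $\Gamma$ is unchanged, and we only have to control the ends. In the next lemma, all norms and derivatives refer to $g$, and forms have degree $0$ or $1$. Let $\mathcal D$ be the completion of $C_c^\infty$ under $\|(d+d^*)b\|_{L^2}$.

**Lemma 6.**

*(a) Let $\varepsilon$ be small and let $u\in H^1$ be a form, possibly with values in a flat orthogonal bundle. If $|(\varepsilon^2\Delta+4)u|\le R^{-\nu-2}$, then $|u|+\varepsilon|\nabla u|\lesssim R^{-\nu-2}$.*

*(b) For $b\in\mathcal D$ and compact $\Omega$, we have $\int R^{-\nu-2}|b|+\|b\|_{H^1(\Omega)}\le C_\Omega\|b\|_{\mathcal D}$. If also $|\Delta b|\le R^{-\nu-2}$, then $|b|+|\nabla b|\lesssim R^{-\nu}$.*

*(c) For functions $u\in H^1$, we have $\int R^{-2}u^2\lesssim\int|du|^2$.*

*Proof.* (a) A uniform partition of unity gives a smooth $\omega\approx R^{-\nu-2}$ with $|d\omega|+|\Delta\omega|\lesssim\omega$. By the Bochner formula and the Kato inequality, $(\varepsilon^2\Delta+3)(|u|-C\omega)\le0$. Testing with the positive part gives $|u|\le C\omega$. Then apply the gradient estimate on balls of radius $\varepsilon$.

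(b) Let $|f|\le R^{-\nu-2}$, and fix a large constant $C_0$. By (a), $v=(\Delta+C_0)^{-1}f$ is bounded in $C^{0,\tau}_{\nu+2}$. Hence $u=v+C_0\Delta^{-1}v$ solves $\Delta u=f$, with $|u|+|\nabla u|\lesssim R^{-\nu}$. For compactly supported Lipschitz $\phi$,

$$\|\phi u\|_{\mathcal D}^2=\int\phi^2\langle u,f\rangle+|d\phi|^2|u|^2 .$$

Apply this to differences of cutoffs with gradient $O(1/R)$. Since $R^{-2\nu-2}$ is integrable, $u\in\mathcal D$ and $\|u\|_{\mathcal D}\lesssim1$.

Thus $\int\langle f,b\rangle=\langle u,b\rangle_{\mathcal D}\lesssim\|b\|_{\mathcal D}$, which is the weighted $L^1$ bound. The interior estimate for $d+d^*$ then gives the $H^1(\Omega)$ bound. If $\Delta b=f$, then $b-u$ is orthogonal to $C_c^\infty$ in $\mathcal D$, so $b=u$.

(c) By the maximum principle, $\omega=\Delta^{-1}R^{-\nu-2}$ satisfies $0<\omega\lesssim R^{-\nu}$. Expanding $\int\omega^2|d(u/\omega)|^2\ge0$ for $u\in C_c^\infty$ gives $\int|du|^2\ge\int u^2\Delta\omega/\omega$. ∎

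**Setup.** The curvature of $A_\sigma$ is $\sigma$ times a closed real two-form, which is exact outside $K_0$. So we can add $\sigma b_\infty$ to the ansatz, with $b_\infty$ a fixed real one-form vanishing near $\Gamma$, to make $\mathbb F_*$ compactly supported.

Choose smooth compact domains $\Omega_0\Subset\Omega_1\Subset\Omega$, with $\operatorname{supp}\mathbb F_*$ and $\{|z|\le10\delta\}$ in the interior of $\Omega_0$. Let the fields of type 3 be supported in the interior of $\Omega$ and span on $\Omega_1\setminus\{|z|<3\delta\}$. That set is now the last cell. Take $\Pi=\mathrm{Id}$, and let $\mathcal H$ be the completion of compactly supported pairs under

$$\|x\|_0^2=\|h\|_{H^1}^2+\|JV\|_{L^2(\Omega)}^2+\int_{M\setminus\Omega}\big(|DV|^2+|D^*V|^2+|\nabla V^\perp|^2\big)d\mu .$$

Lemma 6(b) supplies the lower bound (17), with norms over $\Omega$. It holds for $\bar g$ as well as $g$ if $\delta$ is small, because $\|(d_g^*-d_{\bar g}^*)b\|_{L^2}\lesssim\delta\|b\|_{H^1(\Omega)}$ by the Hardy inequality. So Proposition 5 holds with the same proof.

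**Pointwise bounds on the ends.** Let $X^*$ be the space of those $f\in\mathcal H_s^*$ which are given on $M\setminus\Omega_0$ by a field with

$$|f|_e:=\sup R^{\nu+2}\big(\varepsilon^{-5/2}|f^\parallel|+\varepsilon^{-3/2}|f^\perp|\big)<\infty .$$

Its norm is $\|f\|_s^*+|f|_e$. Let $X=L^{-1}X^*$, normed so that $L$ is an isometry. Then $\|x\|_s\lesssim\|x\|_X$. We claim that if $\|x\|_X\le1$, then on $M\setminus\Omega_0$

$$|V|\lesssim\varepsilon^{1/2}R^{-\nu},\qquad|\nabla V|\lesssim\varepsilon^{3/2},\qquad|V^\perp|+|\nabla V^\perp|\lesssim\varepsilon^{3/2}R^{-\nu-2}.\tag{24}$$

By (9), in the unscaled space $L^2(\Omega\setminus\Omega_0,d\mathrm{vol}_g)$ and for $|I|\le s$,

$$Y^IV=O(\varepsilon^{1/2}),\qquad Y^I\nabla V=O(\varepsilon^{3/2}),\qquad Y^IV^\perp=O(\varepsilon^{3/2}).\tag{25}$$

Sobolev embedding gives (24) on $\Omega_1\setminus\Omega_0$.

Let $\kappa$ be a cutoff that vanishes near $\Omega_0$, with $1-\kappa$ supported in the interior of $\Omega_1$. Outside $\Omega_0$ the background is flat. There $L$ acts as $\varepsilon^2\Delta$ on $V^\parallel$ and as $\varepsilon^2\Delta+4$ on $V^\perp$. The commutator $[L,\kappa]V$ is supported in $\Omega_1$, and has size $O(\varepsilon|\nabla V|+\varepsilon^2|V|)=O(\varepsilon^{5/2})$. Hence $|L(\kappa V)|_e\lesssim1$, and Lemma 6(a),(b) give (24) everywhere.

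**The nonlinear terms.** We check Lemma 4 for $X$ and $X^*$. The error is supported in $\Omega_0$, so its bound is unchanged. The cell estimates of Section 4 handle $N(x)$ tested on $(h',(1-\kappa)V')$.

Outside $\Omega_0$, $N(x)$ is a field, and is a sum of terms $[V,\nabla V]$ and $[V,[V,V]]$. Every term has a factor orthogonal to $\sigma$, and the parallel part has two such factors. By (24), the coefficients of this polynomial are $O(\varepsilon^{1/2})$ in the norm $|\cdot|_e$. Lemma 6(b) and Cauchy–Schwarz give $\|\kappa N\|_{\mathcal H^*}\lesssim|N|_e$.

It remains to bound $Y^I(\kappa N)$ for $1\le|I|\le s$. These are fields $f$ supported in $\Omega\setminus\Omega_0$, for which

$$\|f\|_{\mathcal H^*}\lesssim\varepsilon^{-5/2}\|f^\parallel\|_{L^2(d\mathrm{vol}_g)}+\varepsilon^{-3/2}\|f^\perp\|_{L^2(d\mathrm{vol}_g)}.$$

Bounded fields with $Y^Iu\in L^2(\Omega)$ for all $|I|\le s$ form a Banach algebra. To see this, mollify $u$ and put $a_j=\max_{|I|\le j}\|Y^Iu\|_{L^{2s/j}(\Omega)}$. One integration by parts gives $a_j^2\lesssim a_{j-1}a_{j+1}$. Hence $a_j\lesssim a_0+a_s$, and the Leibniz rule and Hölder's inequality apply.

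The sizes in (24) and (25) agree, so the same count of factors gives the bound $O(\varepsilon^{1/2})$ again. Thus Lemma 4 holds.

**Conclusion.** Run Section 6 in $X$. Since $\alpha$ changes the background only in the tube, the space $X$ is independent of $\alpha$ up to equivalence of norms. By (24), $V\mapsto\mathbb F(V)$ is a continuous polynomial map $X\to L^2$. So the energy is finite and $I_\alpha$ is $C^1$. By (24) and Lemma 6(b), its first variation is continuous on $\mathcal H$, so it vanishes once it vanishes on compactly supported variations.

On the ends, both $(D+D^*)V$ and $(D+D^*)^2V$ are in $L^2$. Bounded geometry then gives $w=D^*V\in H^1$. Thus $\mathcal R$ is an $L^2$ field by (19), and gauge invariance extends by density to the parameter $w$.

Lemma 6(c) and the Kato inequality give $\varepsilon\|w/R\|\lesssim\|Dw\|$. With (8), this yields the first bound in (20), taken over $\Omega$. The second follows as before on $\Omega_1$. On the ends it follows from (24) and $|[V,w]|\lesssim|V||w^\perp|+|V^\perp||w|$.

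The rest of Section 6 is unchanged, and (24) gives $|\Phi_\varepsilon|\to1$ at infinity. ∎

This completes the proof of both theorems of [B].

## 8. Closed manifolds with $b_1(M)>0$

Choose closed one-forms $\gamma_j$ representing a basis of $H^1(M;\mathbb R)$, as follows.

- For $j\le j_0$, they span the kernel of restriction to $H^1(\Gamma;\mathbb R)$. This kernel is a rational subspace, so we can take $2\pi\gamma_j=df_j$, where $f_j:M\to\mathbb R/2\pi\mathbb Z$ vanishes on the tube.
- For $j>j_0$, they are pulled back from $\Gamma$ on the tube.

Loops can be pushed off the tube. Their Poincaré duals therefore give $\bar g$-coclosed one-forms $\omega_j$, supported off the tube, with $\int\langle\omega_i,\gamma_j\rangle_{\bar g}\,d\mathrm{vol}_{\bar g}=\delta_{ij}$. We make three changes.

1. Add $\sigma\sum_{j\le j_0}\alpha'_j\gamma_j$ to the ansatz. The gauge transformations $\exp(f_j\sigma)$ make the new parameters periodic, so we include them in $\alpha$.

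2. Enlarge $h$ by real unknowns $\theta_j$, $j>j_0$, on which the $Y$'s act by zero. In the definition of $E(h,\mathbb A)$, first replace $\mathbb A$ by $\mathbb A-\varepsilon^{-1}\Phi\sum\theta_j\gamma_j$, where $\Phi=\mathbb A(\partial_t)$. Locally this is a further shift of $z^0$, so (5) holds with $m$ depending smoothly on $\theta$. In Lemma 3 and Section 5, $dh^0$ becomes $dh^0+\sum\theta_j\gamma_j|_\Gamma$. The $L^2$ norm of this form controls $\|dh^0\|_{L^2}+|\theta|$, because the classes $[\gamma_j|_\Gamma]$, $j>j_0$, are independent.

3. Add the penalty $\frac12\sum_j\ell_j(V)^2$, where $\ell_j(V)=\varepsilon^{1/2}\int\langle V,\sigma\omega_j\rangle_{\bar g}\,d\mathrm{vol}_{\bar g}$. The $\ell_j$ are bounded in $\mathcal H_s^*$ and satisfy $|\ell_j(V)|\lesssim\varepsilon\|V\|$. They detect harmonic one-forms, so they restore the lower bound (17).

Sections 4 and 5 now apply, and we obtain a stationary point as in Section 6. The right side of (19) gains the term $-\sum_j\ell_j(V)\ell_j(V')$.

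Put $V_j=\sigma\gamma_j$ for $j\le j_0$, and $V_j=\Phi\gamma_j$ for $j>j_0$. Stationarity in $\alpha'_j$ gives $\mathcal R(V_j)=-\langle[V_j,w],V\rangle=O(\|Dw\|)$. Stationarity in $\theta_j$ gives $\mathcal R(V_j)=0$. In both cases,

$$PV_j=0,\qquad\|V_j\|\lesssim\varepsilon^{-1/2},\qquad\ell_i(V_j)=\varepsilon^{1/2}(\delta_{ij}+o(1)).$$

Testing (19) with the $V_j$ therefore gives $|\ell_j(V)|\lesssim\varepsilon^{-1}\|Dw\|$.

Since $\omega_j$ is coclosed, $\ell_j(Dw)=0$. By (20), $\ell_j([V,w])=o(\varepsilon)\|Dw\|$. So the new term contributes only $o(1)\|Dw\|^2$ to the gauge test, and (21) persists. The $\ell_j$ vanish on the fields $\Xi$, so (23) persists too.

Hence $Dw$, $p$ and all $\ell_j(V)$ vanish, and $\mathcal R=0$. The estimates follow as in Section 6. ∎
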